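\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introext}{Theorem \ref{ext}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\baf}{\equiv^{\operatorname{bf}}}
\newcommand{\bafO}{\equiv^{\operatorname{bf},\Omega}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Back-and-forth equivalence via subgroups]{Back-and-forth equivalence of group von Neumann algebras via subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldbring and Harrison-Trainor showed that $(1+\alpha)$-back-and-forth equivalent groups have $\alpha$-back-and-forth equivalent von Neumann algebras. We give a short proof, in which each move is compressed to the algebra of a finitely generated subgroup. The proof needs only $\alpha$-back-and-forth equivalence of the groups. It also applies to Bernoulli crossed products and to reduced and universal group \cstar-algebras; the last case answers a question of theirs.
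\end{abstract}

\maketitle

\section{Introduction}

This note concerns the transfer of logical equivalences from groups to their von Neumann algebras. Elementary equivalence does not transfer, by an example of Goldbring \cite{gold}. The situation changes if the players of the Ehrenfeucht--Fra\"iss\'e game may choose a finite tuple of any length in each round. This game defines the back-and-forth relations $\baf_\alpha$ between groups and, given a weak modulus $\Omega$, the relations $\bafO_\alpha$ between metric structures. Goldbring and Harrison-Trainor \cite[Theorem 4.1]{GHT} proved that $G\baf_{1+\alpha}H$ implies $L(G)\bafO_\alpha L(H)$. We give a simpler proof of their theorem, in the following form, which is stronger when $\alpha$ is finite:

\begin{intromain}
Let $\alpha$ be an ordinal and let $G$ and $H$ be groups with $G\baf_\alpha H$. Then $L(G)\bafO_\alpha L(H)$ for every weak modulus $\Omega$.
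\end{intromain}

The proof in \cite{GHT}, which is the only earlier one we know, works with individual elements of the group ring. It compares traces by expanding $*$-polynomials. It compares operator norms by transporting finitely supported test vectors, which costs a round of the game. It then runs an induction on $\alpha$, using the Kaplansky density theorem and the uniform continuity of the back-and-forth pseudo-distances. That continuity is itself proved by transfinite induction, adapting \cite{BDNT} to tuples.

We keep the plan of \cite{GHT}, which is to let Duplicator consult a strategy for the groups, but we work with whole subgroups. A position in the game between $G$ and $H$ is an embedding $\theta$ of a finitely generated subgroup $K\leq G$ into $H$, and $\theta$ embeds all of $L(K)$ into $L(H)$. There are then no polynomials to expand and no test vectors to transport. When Spoiler plays an element of $L(G)$, Duplicator compresses it to $L(F)$ for a large finitely generated $F\supseteq K$, extends $\theta$ to $F$, and plays the image. Compression does not increase norms, so Kaplansky's theorem is not needed. The errors are controlled by one inequality, Lemma \ref{key}, whose proof uses nothing about the pseudo-distances beyond their definition.

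The ingredients have precedents. The operator algebra facts in Lemma \ref{subgroups} are classical (compare \cite[Section 2.5]{BO}); we include their proofs. Applying a functor to a system of partial isomorphisms is the method of Feferman's work on local functors between discrete structures \cite{Fef}; see also Eklof \cite{Ekl} and Beke and Rosick\'y \cite{BR}. Our inequality is a version for two structures of an estimate that Ben Yaacov, Doucha, Nies and Tsankov prove within one structure \cite[Lemma 3.2(ii)]{BDNT}. Other transfer theorems for games on operator algebras appear in \cite{AF}, for AF algebras, and in \cite{PST}, whose general method gives no explicit bound on the ordinals.

Section 2 fixes the definitions of the games, Section 3 treats the algebras of subgroups, and Section 4 proves the theorem. In Section 5, we apply the same proof to three more constructions:

\begin{introext}
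Let $A(G)$ denote one of $C^*_r(G)$, $C^*(G)$, or the Bernoulli crossed product $M^{\otimes G}\rtimes G$ for a fixed tracial von Neumann algebra $M$. If $G\baf_\alpha H$, then $A(G)\bafO_\alpha A(H)$ for every weak modulus $\Omega$.
\end{introext}

The first and third cases appear in \cite{GHT} under the hypothesis $G\baf_{1+\alpha}H$. The second answers \cite[Question 5.2]{GHT} positively.

Groups are discrete and may have any cardinality. Tuples are finite and may be empty. For the basics of continuous logic, see \cite{BBHU}.

\section{Games}

The relations defined in this section are those of \cite[Section 2]{GHT}.

\subsection{Back-and-forth relations for groups}

\begin{defn}
Let $\vec g$ and $\vec h$ be tuples of equal length from groups $G$ and $H$. We write $(G,\vec g)\baf_0(H,\vec h)$ if they satisfy the same quantifier-free formulas. For $\alpha>0$, we write $(G,\vec g)\baf_\alpha(H,\vec h)$ if, for each $\beta<\alpha$, every tuple $\vec g\,'$ from $G$ has a partner $\vec h'$ from $H$ with
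\[(G,\vec g\vec g\,')\baf_\beta(H,\vec h\vec h'),\]
and every tuple $\vec h'$ from $H$ has such a partner $\vec g\,'$ from $G$. When $\vec g$ and $\vec h$ are empty, we write $G\baf_\alpha H$.
\end{defn}

If $(G,\vec g)\baf_\alpha(H,\vec h)$, then $\vec g$ and $\vec h$ satisfy the same group relations (for $\alpha>0$, take $\beta=0$). Hence $g_i\mapsto h_i$ extends to an isomorphism $\langle\vec g\rangle\to\langle\vec h\rangle$. We call a map arising in this way a \textbf{partial $\alpha$-isomorphism} from $G$ to $H$. Its inverse is a partial $\alpha$-isomorphism from $H$ to $G$. The definition gives the following extension property, by taking $\vec g\,'$ to generate $F$:
\begin{itemize}
\item[$(*)$] If $\theta$ is a partial $\alpha$-isomorphism with domain $K$, if $\beta<\alpha$, and if $K\leq F\leq G$ with $F$ finitely generated, then $\theta$ extends to a partial $\beta$-isomorphism with domain $F$.
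\end{itemize}

\subsection{Back-and-forth relations for metric structures}

Our metric structures are many-sorted. Two tuples \textbf{match} if they have the same length and corresponding entries have the same sort.

A \textbf{weak modulus} is a non-decreasing, subadditive, lower semicontinuous, separately continuous function $\Omega\colon[0,\infty)^{\mathbb N}\to[0,\infty]$ with $\Omega(0)=0$. Given $\Omega$ and matching $n$-tuples $\vec a,\vec x$ from one structure, put
\[D(\vec a,\vec x):=\Omega\big(d(a_1,x_1),\ldots,d(a_n,x_n),0,0,\ldots\big).\]
Then
\begin{equation}\label{D}
D(\vec a\vec c,\vec x\vec c)=D(\vec a,\vec x)
\quad\text{and}\quad
D(\vec a\vec c,\vec x\vec y)\to D(\vec a,\vec x)\ \text{ as }\vec y\to\vec c.
\end{equation}
For the limit, note that by subadditivity each new coordinate adds at most $\Omega(0,\ldots,0,d(c_j,y_j),0,\ldots)$, which tends to $0$.

A \textbf{basic formula} $\phi$ is a continuous function of finitely many atomic formulas. If its variables are among the first $n$, the syntax assigns it an $n$-ary modulus of continuity $\Delta_\phi$. It is a \textbf{basic $\Omega$-formula} if $\Delta_\phi(\vec\delta)\leq\Omega(\vec\delta,0,0,\ldots)$ for all $\vec\delta$. What we need is that such a formula is preserved by embeddings and satisfies
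\begin{equation}\label{basic}
|\phi(\vec a)-\phi(\vec x)|\leq D(\vec a,\vec x).
\end{equation}

\begin{defn}
Let $\vec a$ and $\vec b$ be matching tuples from metric structures $M$ and $N$. The \textbf{back-and-forth pseudo-distances} are defined as follows. First, $r_0(\vec a,\vec b)$ is the supremum of $|\phi^M(\vec a)-\phi^N(\vec b)|$ over basic $\Omega$-formulas $\phi$. For $\alpha>0$,
\[
r_\alpha(\vec a,\vec b):=\sup_{\beta<\alpha}\max\Big\{\sup_{\vec c}\inf_{\vec d}r_\beta(\vec a\vec c,\vec b\vec d),\ \sup_{\vec d}\inf_{\vec c}r_\beta(\vec a\vec c,\vec b\vec d)\Big\},
\]
where $\vec c$ comes from $M$, $\vec d$ comes from $N$, and the second tuple chosen matches the first. We write $M\bafO_\alpha N$ if $r_\alpha(\varnothing,\varnothing)=0$.
\end{defn}

\section{Group operator algebras}

Let $u_g$ be the unitary on $\ell^2(G)$ given by $u_g\delta_h=\delta_{gh}$. The \textbf{group von Neumann algebra} $L(G)$ is the strong closure of the span $\mathbb C[G]$ of these unitaries, or equivalently their bicommutant. Its trace is $\tr(x)=\langle x\delta_e,\delta_e\rangle$. As a metric structure, its sorts are the operator norm balls of integer radius, with the metric given by $\|x\|_2=\|x\delta_e\|$. An \textbf{embedding} of tracial von Neumann algebras is a unital $*$-homomorphism preserving the trace and the operator norm; it is an embedding of the associated metric structures.

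\begin{lem}\label{subgroups}
Let $G$ be a group.
\begin{enumerate}
\item An injective homomorphism $\theta\colon K\to G$ induces a unique embedding $L(K)\to L(G)$ sending each $u_k$ to $u_{\theta(k)}$. In particular, we may regard $L(K)$ as a subalgebra of $L(G)$ when $K\leq G$.
\item The directed union of the algebras $L(F)$, for $F\leq G$ finitely generated, is dense in each sort of $L(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\theta$ is an inclusion. Let $T\ni e$ be a set of representatives for the right cosets of $K$. The map $\delta_{kt}\mapsto\delta_k\otimes\delta_t$ identifies $\ell^2(G)$ with $\ell^2(K)\otimes\ell^2(T)$, and $k\in K$ acts there as $u_k\otimes1$. So $x\mapsto x\otimes1$ maps $L(K)$ into $\{u_k\otimes1:k\in K\}''\subseteq L(G)$, preserving the norm and the trace. Uniqueness holds because $\mathbb C[K]$ is $\|\cdot\|_2$-dense in $L(K)$.

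(2) Given $c\in L(G)$, let $c_F$ be its compression to $\ell^2(F)$, so that $\|c_F\|\leq\|c\|$. Compression is strongly continuous, and sends $u_g$ to $u_g$ if $g\in F$ and to $0$ otherwise. Hence $c_F\in L(F)$. Since $c_F\delta_e$ is the projection of $c\delta_e$ onto $\ell^2(F)$,
\[\|c-c_F\|_2^2=\sum_{g\notin F}|\langle c\delta_e,\delta_g\rangle|^2,\]
which tends to $0$ as $F$ increases.
\end{proof}

We write $\theta$ also for the induced embedding. By uniqueness, induced embeddings respect identities and composition, and therefore also inverses and extensions.

\section{The main result}

\begin{thm}\label{main}
Let $\alpha$ be an ordinal and let $G$ and $H$ be groups with $G\baf_\alpha H$. Then $L(G)\bafO_\alpha L(H)$ for every weak modulus $\Omega$.
\end{thm}

The hypothesis says that the map between the trivial subgroups is a partial $\alpha$-isomorphism. The theorem is therefore the case of empty tuples in the next lemma.

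\begin{lem}\label{key}
Fix a weak modulus $\Omega$, and let $\theta$ be a partial $\alpha$-isomorphism from $G$ to $H$ with domain $K$. For all matching tuples $\vec a$ from $L(G)$, $\vec b$ from $L(H)$ and $\vec x$ from $L(K)$,
\[r_\alpha(\vec a,\vec b)\leq D(\vec a,\vec x)+D(\vec b,\theta\vec x).\]
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all pairs of groups at once. If $\phi$ is a basic $\Omega$-formula, then $\phi^{L(G)}(\vec x)=\phi^{L(K)}(\vec x)=\phi^{L(H)}(\theta\vec x)$ by Lemma \ref{subgroups}(1). With \eqref{basic}, this proves the case $\alpha=0$.

Now let $\beta<\alpha$ and let $\vec c$ be a tuple from $L(G)$. Take any finitely generated $F$ with $K\leq F\leq G$ and any tuple $\vec y$ from $L(F)$ matching $\vec c$. By $(*)$, extend $\theta$ to a partial $\beta$-isomorphism $\eta$ with domain $F$. Consider the reply $\vec d=\eta\vec y$. The induction hypothesis for $\eta$ and $\vec x\vec y$, together with the equality in \eqref{D}, gives
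\[
\inf_{\vec d}r_\beta(\vec a\vec c,\vec b\vec d)
\leq r_\beta\big(\vec a\vec c,\vec b\,(\eta\vec y)\big)
\leq D(\vec a\vec c,\vec x\vec y)+D(\vec b,\theta\vec x).
\]
The left side does not depend on $F$ or $\vec y$. By Lemma \ref{subgroups}(2), we may let $\vec y\to\vec c$, and then \eqref{D} gives
\[\inf_{\vec d}r_\beta(\vec a\vec c,\vec b\vec d)\leq D(\vec a,\vec x)+D(\vec b,\theta\vec x).\]
The same argument, with $\theta^{-1}$ and $\theta\vec x$ in place of $\theta$ and $\vec x$, gives the same bound for a move in $L(H)$. Taking the supremum over $\beta$ and over all moves proves the lemma.
\end{proof}

Theorem \ref{main} contains \cite[Theorem 4.1]{GHT}, because $G\baf_{1+\alpha}H$ implies $G\baf_\alpha H$. Indeed, either $1+\alpha=\alpha$, or one can play the empty tuple with $\beta=\alpha$. We also recover the consequence drawn in \cite{GHT} for first-order theories.

\begin{cor}
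If $G\baf_\omega H$, then $L(G)$ and $L(H)$ are elementarily equivalent.
\end{cor}

\begin{proof}
Every sentence is a uniform limit of sentences $\sigma=Q_1x_1\cdots Q_nx_n\,\psi$ with $\psi$ basic and each $Q_i\in\{\sup,\inf\}$; see \cite[Section 6]{BBHU}. For such a sentence, use the weak modulus $\Omega(\delta_1,\delta_2,\ldots)=\Delta_\psi(\delta_1,\ldots,\delta_n)$. Let $\psi_k$ be $\psi$ preceded by the last $k$ quantifiers. The definition of $r_k$ gives, successively for $k=0,\ldots,n$,
\[|\psi_k^{L(G)}(\vec a)-\psi_k^{L(H)}(\vec b)|\leq r_k(\vec a,\vec b).\]
Since $G\baf_nH$, the case $k=n$ and Theorem \ref{main} give $\sigma^{L(G)}=\sigma^{L(H)}$.
\end{proof}

\section{Extensions to \texorpdfstring{\cstar}{C*}-algebras and Bernoulli actions}

The \textbf{reduced group \cstar-algebra} $C^*_r(G)$ is the norm closure of $\mathbb C[G]$ in $L(G)$. The \textbf{universal group \cstar-algebra} $C^*(G)$ is the completion of $\mathbb C[G]$ in the norm $\sup_\pi\|\pi(x)\|$, where $\pi$ ranges over the unitary representations of $G$. The sorts of a \cstar-algebra are again its balls, now with the norm metric.

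For a tracial von Neumann algebra $M$, let $G$ act on $M^{\otimes G}$ by letting $g$ move the tensor factor at $h$ to $gh$. The \textbf{Bernoulli crossed product} $M^{\otimes G}\rtimes G$ has a strongly dense $*$-subalgebra $B(G)$ spanned by the elements $bu_g$, where $b$ is an elementary tensor with all but finitely many factors equal to $1$. Conjugation by $u_g$ implements the action, and $\tr(bu_g)$ is $\tr(b)$ if $g=e$ and $0$ otherwise.

\begin{thm}\label{ext}
Let $A(G)$ denote one of $C^*_r(G)$, $C^*(G)$, or the Bernoulli crossed product $M^{\otimes G}\rtimes G$ for a fixed tracial von Neumann algebra $M$. If $G\baf_\alpha H$, then $A(G)\bafO_\alpha A(H)$ for every weak modulus $\Omega$.
\end{thm}

\begin{proof}
The proof of Lemma \ref{key} applies word for word once we know that:
\begin{enumerate}
\item injective homomorphisms $K\to G$ induce embeddings $A(K)\to A(G)$, respecting identities and composition;
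\item the union of the $A(F)$, for $F\leq G$ finitely generated, is dense in each sort of $A(G)$.
\end{enumerate}

For the \cstar-algebras, (2) holds because $\mathbb C[G]$ is norm dense and approximants can be rescaled to lie in the required ball. For (1), we need $A(K)$ and $A(G)$ to induce the same norm on $\mathbb C[K]$ when $K\leq G$. For the reduced norm, this is part of Lemma \ref{subgroups}(1). For the universal norm, every unitary representation of $G$ restricts to one of $K$. Conversely, every unitary representation $\pi$ of $K$ occurs in the restriction to $K$ of the induced representation $\operatorname{Ind}_K^G\pi$, as the summand at the coset $K$. So the two suprema agree.

For the crossed product, an injective homomorphism $\theta\colon K\to G$ gives a map $B(K)\to B(G)$ that moves the tensor factor at $k$ to $\theta(k)$ and sends $u_k$ to $u_{\theta(k)}$. This is a trace-preserving unital $*$-homomorphism. By uniqueness of the GNS representation, it extends uniquely to an embedding $A(K)\to A(G)$, which gives (1). Since $B(G)$ is the union of the $B(F)$, the Kaplansky density theorem gives (2).
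\end{proof}

The last question of \cite{GHT} asks for a similar theorem about arbitrary back-and-forth equivalent actions. Our argument does not settle it, since positions in that game give only approximate partial isomorphisms.

\begin{thebibliography}{99}

\bibitem{BR} T. Beke and J. Rosick\'y, \emph{Elementary equivalences and accessible functors}, arXiv:1603.02500.

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, Vol. 2, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315--427.

\bibitem{BDNT} I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, \emph{Metric Scott analysis}, Adv. Math. 318 (2017), 46--87; arXiv:1407.7102.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$\mathrm C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

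\bibitem{AF} B. De Bondt, A. Vaccaro, B. Veli\v{c}kovi\'c and A. Vignati, \emph{Games on AF-algebras}, arXiv:2204.04087.

\bibitem{Ekl} P. C. Eklof, \emph{Lefschetz's principle and local functors}, Proc. Amer. Math. Soc. 37 (1973), 333--339.

\bibitem{Fef} S. Feferman, \emph{Infinitary properties, local functors, and systems of ordinal functions}, in: Conference in Mathematical Logic, London '70, Lecture Notes in Math. 255, Springer, 1972, 63--97.

\bibitem{gold} I. Goldbring, \emph{A non-uniformly inner amenable group}, arXiv:2311.15409.

\bibitem{GHT} I. Goldbring and M. Harrison-Trainor, \emph{Back-and-forth equivalent group von Neumann algebras}, arXiv:2403.16181.

\bibitem{PST} J. Pi, M. Szachniewicz and M. Tartarotti, \emph{A game-theoretic unital classification theorem for $\mathrm C^*$-algebras}, arXiv:2601.01735.

\end{thebibliography}

\end{document}
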